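# Short Proofs for Extending Stack Layouts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stack Layout Extension asks whether a given $\ell$-page stack layout of a subgraph can be completed to one of the whole graph. Depian, Fink, Ganian, and Nöllenburg proved that the problem is fixed-parameter tractable in the number $\kappa$ of missing vertices and edges, the number $\ell$ of pages, and the page width $\omega$. We give a short proof of this theorem with a better running time. It replaces their dynamic program by two rules that move vertices to the right. We also give short proofs of their two lower bounds, NP-completeness for two missing vertices and W[1]-hardness in $\kappa$. Both reductions produce simple graphs directly and need only page width one.

## 1 Introduction

In an $\ell$-page stack layout, or book embedding, the vertices of a graph lie on a line called the spine, and the edges are distributed over $\ell$ half-planes so that no half-plane contains a crossing. These layouts go back to the 1970s [3] and have applications in VLSI design [4]. Deciding whether one exists is NP-complete already for two pages [3, 4].

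In a drawing-extension problem, part of the drawing is prescribed and the rest has to be filled in. Such problems have been studied for planar [2] and 1-planar drawings [8], among others. Depian, Fink, Ganian, and Nöllenburg [6] introduced the version for stack layouts, Stack Layout Extension (SLE), and later treated queue layouts [7]. Their central algorithmic theorem states that SLE is fixed-parameter tractable in $\kappa+\omega+\ell$. They complement it with two hardness results.

**Contributions.** Our main contribution is a simpler proof of the tractability theorem (Section 5). Suppose that $k$ vertices and $m$ edges are missing, and that $m'$ of these edges join two missing vertices. We solve an instance $\mathcal I$ in time
$$O\big(\ell^{m}\cdot 2^k\cdot m^{k+1}\cdot(\omega+1)^{m'}\cdot|\mathcal I|\big).$$
The bound in [6, Section 7] is
$$O\big(\ell^{m}\cdot k!\cdot m^{k+1}\cdot(\omega+1)^{m}\cdot k\cdot|\mathcal I|\big).$$
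(The factor $(\omega+1)^m$ is printed there as $\omega^m$, but it counts the ways to give each missing edge a value in $\{0,\dots,\omega\}$.) Since $2^k\le 2\cdot k!$ and $m'\le m$, our bound implies theirs. Setting $m'=0$ also yields the theorem for pairwise non-adjacent missing vertices, which has a separate proof in [6, Section 8].

We keep the first step of [6], which guesses the pages, the relative order, and the nesting depths of the missing elements. We do not need the second step, a dynamic program over faces, super intervals, and half-edges. Instead, all missing vertices start at the left end of the spine. Whenever something is wrong, the guess identifies a vertex that must move right.

Advancing a variable that is provably too small is a standard technique. It is closely tied to max-closed constraints [11] and lattice-linear predicates [10], and it has been used for permutation patterns [1]. A greedy placement also appears in [6, Section 8], for non-adjacent missing vertices only. Our observation is that the depth guess makes the technique work for adjacent ones as well (Lemma 5.2).

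We first reprove the two lower bounds (Sections 3 and 4). The encodings, with one page per literal and one page per edge, are those of [6]. We dispense with the fixation gadget, the tunnels, and the elimination of multi-edges. Sections 3–5 are independent of each other, and none of them uses a result from [6].

## 2 Preliminaries

All graphs are simple. We refer to [5] for parameterized complexity.

**Stack Layouts.** An *$\ell$-page stack layout* of a graph consists of a linear order $\prec$ of its vertices and an assignment $\sigma$ of its edges to $\ell$ pages such that no two edges cross. Two edges *cross* if they share a page and their four endpoints are distinct and alternate in $\prec$. Alternation depends only on the cyclic order of the endpoints.

An edge *covers* the points of the spine strictly between its endpoints. Thus an edge that crosses $xy$ covers $x$ or $y$. The *page width* is the largest number of edges on one page that cover a common point.

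**Problem Statement.** An instance $\mathcal I$ of SLE consists of an integer $\ell$, a graph $G$, a subgraph $H$, and an $\ell$-page stack layout $\langle\prec_H,\sigma_H\rangle$ of $H$. A *solution* is an $\ell$-page stack layout of $G$ whose restriction to $H$ is the given one. The question is whether a solution exists.

The vertices and edges of $H$ are *old*, and all others are *new*. There are $k$ new vertices and $m$ new edges, and $m'$ new edges have two new endpoints. We write $\kappa=k+m$ and $|\mathcal I|=|V(G)|+|E(G)|+\ell$, and we let $\omega$ be the page width of the given layout.

## 3 SLE with Two New Vertices Is NP-Complete for Page Width One

We reduce from 3-SAT, which is NP-complete [9]. One new vertex will use the pages of false literals, and the other will use the pages of true literals. We do not control where the two vertices are placed. Instead, we repeat the construction so that one copy works for every placement.

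**The Construction.** Given a formula $\varphi$, create one page for each literal. For a set $L$ of pages, an *$L$-socket* is a run of consecutive old vertices. It consists of a *center* and, for each page outside $L$, an edge on that page which covers the center and has two endpoints of its own. An edge from the center to a vertex placed outside the socket must lie on a page in $L$.

A *variable block* is a row of sockets, with one $\{x,\neg x\}$-socket for each variable $x$. A *clause block* has one $c$-socket for each clause $c$, viewed as a set of literals. A *group* is a variable block, followed by a clause block, followed by another variable block.

The layout of $H$ consists of three groups in a row, so $\omega\le1$. We add a new vertex $s$ adjacent to all centers in variable blocks, and a new vertex $t$ adjacent to all centers in clause blocks.

**Theorem 3.1.** *SLE is NP-complete, even if $k=2$, every new edge has exactly one new endpoint, and $\omega\le 1$.*

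*Proof.* Solutions can be verified in polynomial time, and the construction takes polynomial time. We show that $\varphi$ is satisfiable if and only if the instance has a solution.

**(⇒)** Fix a satisfying assignment, and place $s$ and $t$ to the left of all old vertices. Put each edge from $s$ to a socket of $x$ on the page of the false literal among $x,\neg x$. Put each edge from $t$ to a socket of $c$ on the page of a true literal of $c$. No old edge covers an endpoint of a new edge on the same page. Two new edges on the same page share $s$ or $t$. Hence there is no crossing.

**(⇐)** In a solution, one of the three groups has neither $s$ nor $t$ between its first and last vertex. Call its blocks $X,C,X'$. The cyclic order is either $X,C,X',s,t$ or $X,C,X',t,s$. In the first case, every edge from $s$ to $X$ alternates with every edge from $t$ to $C$. In the second case, the same holds for $X'$ in place of $X$. So there is a variable block in this group whose new edges share no page with the new edges of $C$.

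In that block, the new edge at the socket of $x$ lies on page $x$ or $\neg x$. Make this literal false and its complement true. For each clause $c$, the new edge at its socket in $C$ lies on the page of a literal of $c$. That literal was not made false, so $c$ is satisfied. ∎

## 4 SLE Parameterized by $\kappa$ Is W[1]-Hard for Page Width One

We reduce from Multicolored Clique. The input is a graph $F$ whose vertices are partitioned into independent sets $V_1,\dots,V_k$, with $k\ge2$. The question is whether $F$ has a clique with one vertex in each set. This problem is W[1]-hard in $k$ [5].

Each set $V_\alpha$ will receive a region of the spine, and one new vertex will be confined to it. The page of an edge $e$ of $F$ covers all regions except for one opening at each endpoint of $e$.

**The Construction.** Create a page $p_0$ and one page $p_e$ for each $e\in E(F)$. Place old vertices $b_0\prec\dots\prec b_k$, and call the part of the spine strictly between $b_{\alpha-1}$ and $b_\alpha$ *region $\alpha$*. It contains the following old vertices, from left to right:

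- an *anchor* $a_\alpha$;
- a vertex $w_{\alpha,e}$ for each $e\in E(F)$ with no endpoint in $V_\alpha$;
- for each $u\in V_\alpha$, a *block* $B_u$ consisting of vertices $l_{u,e}$ for all edges $e$ at $u$, followed by vertices $r_{u,e}$ for all edges $e$ at $u$.

For each $\alpha$, create the following old edges:

- on $p_0$, the edge $b_{\alpha-1}b_\alpha$;
- on $p_e$, if $e$ has an endpoint $u\in V_\alpha$, the edges $b_{\alpha-1}l_{u,e}$ and $r_{u,e}b_\alpha$;
- on $p_e$, if $e$ has no endpoint in $V_\alpha$, the edges $b_{\alpha-1}w_{\alpha,e}$ and $w_{\alpha,e}b_\alpha$.

The graph $H$ is simple, and $\omega=1$. The following facts can be read off these lists.

**Observation 4.1.**

(a) *The anchor $a_\alpha$ is covered by an old edge on every page.*

(b) *An old edge that covers a point of region $\alpha$ has both ends in the closed segment from $b_{\alpha-1}$ to $b_\alpha$.*

(c) *A new vertex in region $\alpha$ is covered by no old edge on page $p$ if and only if $p=p_e$ for an edge $e$ with an endpoint $u\in V_\alpha$ and the vertex lies between $l_{u,e}$ and $r_{u,e}$.*

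Finally, add a clique on new vertices $x_1,\dots,x_k$, together with the new edges $x_\alpha a_\alpha$ for all $\alpha$.

**Theorem 4.2.** *SLE is W[1]-hard parameterized by $\kappa$, even if $\omega=1$. In particular, it is W[1]-hard parameterized by $\kappa+\omega$.*

*Proof.* The construction takes polynomial time, and $\kappa=2k+\binom k2$.

**(⇒)** Let $u_1,\dots,u_k$ be a clique with $u_\alpha\in V_\alpha$. Place $x_\alpha$ in $B_{u_\alpha}$, after all the $l$-vertices and before all the $r$-vertices. Put the edges $x_\alpha a_\alpha$ on $p_0$. They lie in different regions and cross nothing. Put $x_\alpha x_\beta$ on the page of the edge $u_\alpha u_\beta$. It is the only new edge there, and by (c) no old edge on that page covers either of its endpoints.

**(⇐)** Consider a solution. By (a), an old edge on the page of $x_\alpha a_\alpha$ covers $a_\alpha$. It must also cover $x_\alpha$, since otherwise the two edges would cross. By (b), $x_\alpha$ therefore lies in region $\alpha$.

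Now let $\alpha\ne\beta$. By (b), an old edge on the page of $x_\alpha x_\beta$ that covers $x_\alpha$ or $x_\beta$ would cross $x_\alpha x_\beta$. So there is no such edge. By (c), this page is $p_e$ for an edge $e=uu'$ with $u\in V_\alpha$ and $u'\in V_\beta$, where $x_\alpha$ lies inside $B_u$ and $x_\beta$ lies inside $B_{u'}$.

The blocks are disjoint. Hence each $x_\alpha$ lies inside the block of a unique vertex $u_\alpha\in V_\alpha$, and these $k$ vertices are pairwise adjacent in $F$. ∎

## 5 SLE Parameterized by $\kappa+\omega+\ell$ Is FPT

We now prove the main theorem. Instances without new edges are trivial.

**Theorem 5.1.** *Given an instance $\mathcal I$ of SLE with $m\ge1$, we can compute a solution, or determine that there is none, in time $O\big(\ell^m\cdot(2m)^k\cdot(\omega+1)^{m'}\cdot m\cdot|\mathcal I|\big)$.*

Isolated new vertices can be appended to any solution, so we assume that there are none. The set $U$ of endpoints of new edges then contains all new vertices, and $|U|\le 2m$.

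**Positions and Depths.** Let $n=|V(H)|$. Give the old vertices the *positions* $2,4,\dots,2n$ in spine order. The odd positions $1,3,\dots,2n+1$ stand for the gaps before, between, and after them. A *placement* $\pi$ maps each old vertex to its position and each new vertex to an odd position. Several new vertices may share a position. Every order of $V(G)$ that extends $\prec_H$ induces a placement.

Let $\operatorname{depth}_p(i)\in\{0,\dots,\omega\}$ be the number of old edges on page $p$ that cover position $i$. A pair $(i,j)$ of positions is *blocked on $p$* if some old edge on $p$, with ends at positions $a<b$, satisfies
$$a<i<b<j\qquad\text{or}\qquad i<a<j<b.$$
An old vertex shares its position with no other vertex. Hence a new edge $xy$ on page $p$ with $x\prec y$ crosses an old edge exactly if $(\pi(x),\pi(y))$ is blocked on $p$.

The algorithm rests on the following fact: a blocked pair cannot be freed by moving its right end further right to a position of the same depth.

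**Lemma 5.2.** *Let $j\le j'$ and $\operatorname{depth}_p(j)=\operatorname{depth}_p(j')$. If $(i,j)$ is blocked on $p$, then so is $(i,j')$.*

*Proof.* As $(i,j)$ is blocked, we have $i<j$. Suppose that $(i,j')$ is not blocked. Then every old edge on $p$ that covers $j'$ starts at or before $i$, and so it also covers $j$. Since the depths are equal, these are all the old edges on $p$ that cover $j$. Thus none satisfies $i<a<j<b$. The edge that blocks $(i,j)$ therefore satisfies $a<i<b<j\le j'$. It also blocks $(i,j')$, a contradiction. ∎

**The Algorithm.** A *branch* consists of

1. a page $\sigma(e)$ for every new edge $e$;
2. a linear order $\lhd$ of $U$ that agrees with $\prec_H$ on old vertices;
3. a number $d(e)\in\{0,\dots,\omega\}$ for every new edge $e$ with two new endpoints.

We always write a new edge as $xy$ with $x\lhd y$. A branch is discarded if two new edges cross under $\lhd$ and $\sigma$.

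A solution with placement $\pi^*$ *matches* the branch if it uses the pages $\sigma$, orders $U$ by $\lhd$, and satisfies $\operatorname{depth}_{\sigma(e)}(\pi^*(y))=d(e)$ for every edge $e=xy$ with two new endpoints. Every solution matches a branch that is not discarded.

In each remaining branch, start from the placement $\pi$ that puts all new vertices at position $1$. Apply the following rules, in any order, as long as one of them applies.

> **Rule 1.** If $u$ immediately precedes $v$ in $\lhd$ and $\pi(u)>\pi(v)$, push $v$.
>
> **Rule 2.** If $e=xy$ is a new edge and $(\pi(x),\pi(y))$ is blocked on $p=\sigma(e)$, push one endpoint:
>
> (a) if an endpoint is old, push the other one (either one if both are old);
>
> (b) if both are new and $\operatorname{depth}_p(\pi(y))\ne d(e)$, push $y$;
>
> (c) if both are new and $\operatorname{depth}_p(\pi(y))=d(e)$, push $x$.

To *push* a vertex is to increase its position by $2$. If the vertex is old or already at position $2n+1$, the branch *fails* instead. Once no rule applies, sort the vertices by position, break ties by $\lhd$, and output this order with the pages $\sigma_H\cup\sigma$.

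**Lemma 5.3.** *If a branch does not fail, its output is a solution. If some solution matches a branch, the branch does not fail.*

*Proof.* Suppose that no rule applies. The output order extends $\prec_H$ and induces the placement $\pi$. As Rule 1 does not apply, it orders $U$ by $\lhd$, so no two new edges cross. As Rule 2 does not apply, no new edge crosses an old one. This proves the first statement.

For the second, let $\pi^*$ be the placement of a matching solution. We show that $\pi\le\pi^*$ holds at every vertex throughout the run. This is true initially. It suffices to prove that, while it holds, the vertex $z$ chosen by a rule satisfies $\pi(z)\ne\pi^*(z)$. For then $z$ is new, both positions are odd, and $\pi(z)+2\le\pi^*(z)\le2n+1$. So the push succeeds and preserves $\pi\le\pi^*$.

For Rule 1, we have $\pi(v)<\pi(u)\le\pi^*(u)\le\pi^*(v)$.

For Rule 2, the pair $(\pi(x),\pi(y))$ is blocked on $p$, whereas $(\pi^*(x),\pi^*(y))$ is not.

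- In case (a), $\pi$ and $\pi^*$ agree on the old endpoint, so they differ on the other one.
- In case (b), $\pi(y)$ and $\pi^*(y)$ have different depths on $p$, so they differ.
- In case (c), they have the same depth, and $\pi(y)\le\pi^*(y)$. By Lemma 5.2, the pair $(\pi(x),\pi^*(y))$ is blocked on $p$. Hence $\pi(x)\ne\pi^*(x)$. ∎

*Proof of Theorem 5.1.* Each new vertex is pushed at most $n$ times, so every branch terminates. By Lemma 5.3, some branch outputs a solution if and only if one exists.

The order $\lhd$ arises by inserting the new vertices one at a time among the old vertices of $U$, with at most $2m$ choices each time. Hence there are at most $\ell^m(2m)^k(\omega+1)^{m'}$ branches. It remains to process one branch in $O(m|\mathcal I|)$ time.

Testing whether to discard the branch takes $O(m^2)$ time. Next, for each of the at most $m$ pages $p$ used by $\sigma$, sweep the spine with a stack in $O(|\mathcal I|)$ time. At each position $i$, record $\operatorname{depth}_p(i)$ and the ends $L_p(i)<R_p(i)$ of the innermost old edge on $p$ that covers $i$. Use $-\infty$ and $+\infty$ if there is no such edge. The edges on $p$ that cover a position are nested, so $(i,j)$ is blocked on $p$ exactly if $R_p(i)<j$ or $L_p(j)>i$.

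Each of the $O(m)$ instances of the rules can now be tested in constant time. We maintain a list of those that apply. After pushing $z$, we retest only the at most $\deg(z)+2$ instances that involve $z$. The total cost of all pushes is
$$O\Big(n\sum_{z\text{ new}}(\deg(z)+2)\Big)=O(nm).$$
Finally, a bucket sort produces the output in $O(|\mathcal I|)$ time. ∎

If no two new vertices are adjacent, then $m'=0$ and no depth is guessed.

**Corollary 5.4.** *If the new vertices form an independent set, SLE can be solved in $O\big(\ell^m\cdot(2m)^k\cdot m\cdot|\mathcal I|\big)$ time for $m\ge1$. This case is therefore fixed-parameter tractable in $\kappa+\ell$.*

## 6 Concluding Remarks

The page width enters our algorithm in one place only. When an edge between two new vertices is blocked, the guessed depth decides which endpoint has to move. Lemma 5.2 needs this information: a single old edge with $i<a<j<b<j'$ blocks $(i,j)$ but not $(i,j')$.

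Depian et al. [6] ask whether SLE is fixed-parameter tractable in $\kappa+\ell$ alone, as is the case for queue layouts [7]. Our argument does not settle this question. One route would be to choose the endpoint in Rule 2 using a number of guesses that does not depend on $\omega$.
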